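# The Persistence Threshold for Randomly Switched Vector Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a process that switches randomly between vector fields with a common zero, and let $\lambda$ be the top Lyapunov exponent of its linearization. Under irreducibility assumptions it is known to go extinct if $\lambda<0$ and to persist if $\lambda>0$. We describe the transition between these regimes, in every dimension and without monotonicity or bracket conditions.

At $\lambda=0$ the process tends to zero in probability but not almost surely, and $-\log\|X_t\|$ rescales to a reflected Brownian motion. For small $\lambda>0$, every nontrivial stationary law gives the ball of radius $r$ the mass $r^\gamma(1+O(\sqrt\lambda))$, uniformly in $r$, where $\gamma$ is the nontrivial zero of the moment Lyapunov exponent. For epidemics in a population of size $K$ we prove Lande's formula for the mean extinction time, uniformly across the threshold. For reducible linearizations, we show that one fluctuating critical block excludes persistence at $\lambda=0$, while two can produce it.

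## 1 Introduction

Let $E$ be a finite set with at least two elements and let $F^i$, $i\in E$, be $C^2$ vector fields on $\mathbb R^d$ vanishing at the origin. Let $M\neq\{0\}$ be a compact set which contains the origin, is star shaped near it, and is mapped into itself by each forward flow. We study the Markov process $Z_t=(X_t,I_t)$ on $M\times E$ with generator
$$\mathcal Lf(x,i)=\langle F^i(x),\nabla_x f(x,i)\rangle+\sum_j a_{ij}(x)\big(f(x,j)-f(x,i)\big).$$
The rates $a_{ij}$ are Lipschitz and form an irreducible matrix at each $x$.

Put $A^i=DF^i(0)$. Let $J$ be the chain with rates $a_{ij}(0)$ and $\pi$ its invariant law. The linearized flow and its top exponent are given by
$$\dot\Phi_t=A^{J_t}\Phi_t,\qquad \Phi_0=\mathrm{Id},\qquad \lambda=\lim_{t\to\infty}t^{-1}\,\mathbb E\log\|\Phi_t\|.$$

The general ergodic theory of such processes is developed in [3, 9]. For a common zero, Benaïm and Strickler [10] introduced the smallest and largest stationary growth rates $\Lambda^-\le\Lambda^+$ of the linearized process. They proved that $X_t\to0$ almost surely if $\Lambda^+<0$ and the origin is accessible. If $\Lambda^->0$ and $X_0\ne0$, they proved that almost surely every limit point of the empirical measure is an invariant probability giving no mass to the origin. These statements belong to the theory of stochastic persistence and extinction [7], which has since been extended in several directions [8, 15, 19, 27].

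Much less is known at the threshold. Nguyen and Strickler [24] obtain extinction in time average for several critical models by using the sign of the nonlinear terms. Null recurrence is known for classes of random interval maps [1, 16]. Baxendale [4, 5] treated the critical and near-critical cases for diffusions satisfying Hörmander conditions. In the physics literature the phenomenon is called on–off intermittency, and its laws are expected to be universal [20].

To state our conditions, call $G=e^{t_nA^{i_n}}\cdots e^{t_1A^{i_1}}$, with all $t_k>0$, a *product* of duration $|G|=\sum t_k$.

**H1** One of the following holds.

* **(a)** The $A^i$ have no common invariant subspace other than $\{0\}$ and $\mathbb R^d$.
* **(b)** $M\subset\mathbb R^d_+$, the $A^i$ are Metzler (their off-diagonal entries are nonnegative), and $\sum_iA^i$ is irreducible in the sense of Perron and Frobenius.

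**H2** The number $|G|^{-1}\log(\text{spectral radius of }G)$ is not the same for all products.

**H3** From each point of $M$, some switching signal leads arbitrarily close to the origin.

Condition H2 says that the environment affects the growth rate. It holds, for instance, if two of the $A^i$ have different spectral abscissas. Under H1(a) it fails only if all $A^i-\lambda\,\mathrm{Id}$ are skew-symmetric for one inner product [26].

Under these conditions we prove that a nontrivial stationary law exists if and only if $\lambda>0$. We also prove that near the threshold $-\log\|X_t\|$ behaves like a reflected Brownian motion with drift $-\lambda$, whatever the nonlinear terms are. The comparison is accurate enough to give the whole tail of the stationary law and the mean extinction time of a finite population.

Following Baxendale and Stroock [6], we build approximate martingales from eigenfunctions associated with the moment Lyapunov exponent. Such eigenfunctions usually come from hypoellipticity or from Le Page's spectral gap [23]. Neither is available under H1, where the top exponent may be multiple and the direction process need not be uniquely ergodic. We construct them as averages of the functions $x\mapsto\|Bx\|^{-s}$, regularized by a stopping time. Related representations occur for proximal matrix products in [12, 18], and related stopping times in [11].

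### 1.1 Outline of contents

Section 2 constructs the eigenfunctions. Section 3 states the main results, together with examples showing what fails without H1 or H2. Section 4 concerns epidemics and finite populations. Sections 5 and 6 contain the proofs, and Section 7 proves a lemma used in Section 2. We do not classify systems with several critical blocks, and Theorems 3.4 and 4.2 concern only a neighbourhood of the threshold.

### 1.2 Notation

We put $M^*=M\setminus\{0\}$ and scale the Euclidean norm so that $M$ lies in the unit ball. A *system* is a choice of fields and rates, with $M$ and $E$ fixed. Systems are compared in the $C^2$ norm on the unit ball for the fields and in the Lipschitz norm for the rates. Under H1(b), only systems with Metzler Jacobians are considered.

Once a system is fixed, the positive constants $C,c$ and the bounds $O(\cdot)$ are uniform over initial conditions and, under H1, over a small neighbourhood of that system. We write $\kappa$ for a common Lipschitz constant of the fields on the unit ball.

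## 2 The linearized system

In this section H1 is assumed. Let $\mathcal C=\mathbb R^d$ in case (a) and $\mathcal C=\mathbb R^d_+$ in case (b), and let $\mathbb S$ be the set of unit vectors of $\mathcal C$. Let $\mathcal B$ be the set of matrices of norm one, required to be nonnegative in case (b). We write $Y_t=\Phi_tx$ and denote the semigroup of $(Y,J)$ by $P^0_t$.

**Lemma 2.1.** *There are a state $o\in E$, a number $\alpha>0$ and a stopping time $\rho$ of $J$ with $J_\rho=o$ such that*
$$\mathbb E_ie^{\alpha\rho}\le C,\qquad \mathbb E_i\|B\Phi_\rho x\|^{-\alpha}\le C\qquad(i\in E,\ x\in\mathbb S,\ B\in\mathcal B).$$

The proof is in Section 7.

### 2.1 Moment exponents and eigenfunctions

**Proposition 2.2.** *There are $\beta\in(0,1/4]$ and a convex function $g$ on $[-\beta,\beta]$ such that*
$$\big|\log\mathbb E_i\|\Phi_tx\|^{-s}-tg(s)\big|\le C|s|\qquad(t\ge0,\ x\in\mathbb S).\tag{2.1}$$
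*For each $|s|\le\beta$ there is a function $w_s$ on $(\mathcal C\setminus\{0\})\times E$, homogeneous of degree $-s$, such that $P^0_tw_s=e^{tg(s)}w_s$ and*
$$|\log w_s(x,i)|\le C|s|,\qquad|w_s(x,i)-w_s(x',i)|\le C|s|\,\|x-x'\|^\beta\qquad(x,x'\in\mathbb S).$$
*Every sequence $s\to0$ has a subsequence along which $(w_s-1)/s$ converges locally uniformly. Each limit has the form*
$$v(x,i)=-\log\|x\|+\chi(x/\|x\|,i),\qquad\|\chi\|_{C^\beta}\le C,$$
*and satisfies $P^0_tv=v-\lambda t$.*

**Proof.** Write $\Phi_{\rho+t}=\Phi'_t\Phi_\rho$. The process $\Phi'$ is independent of the past up to $\rho$ and has the law of $\Phi$ under $\mathbb P_o$. With $B=\Phi'_t/\|\Phi'_t\|$, the variable
$$\xi=\log\|\Phi_tx\|-\log\|\Phi'_t\|$$
satisfies $|\xi|\le\kappa\rho+\big|\log\|B\Phi_\rho x\|\big|$. Lemma 2.1 therefore gives
$$\mathbb E_i\big[e^{c|\xi|}\mid\Phi'\big]\le C.\tag{2.2}$$

By Jensen's inequality, for small $|s|$ and $x\in\mathbb S$,
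$$m_t(x,i):=\mathbb E_i\|\Phi_tx\|^{-s}=e^{O(|s|)}\,\mathbb E_o\|\Phi_t\|^{-s}.$$
The supremum of $m_t$ over $\mathbb S\times E$ is submultiplicative in $t$, and the infimum is supermultiplicative. They thus have a common growth rate $g(s)$, with $\inf m_t\le e^{tg(s)}\le\sup m_t$. This proves (2.1). The function $g$ is a limit of convex functions, and $|g(s)|\le\kappa|s|$.

For $\epsilon>0$ put $q=g(s)+\epsilon$ and $w^\epsilon=\epsilon\int_0^\infty e^{-qt}m_t\,dt$. Then $|\log w^\epsilon|\le C|s|$ on $\mathbb S\times E$. Splitting the integral at $\rho$ gives, if $\beta$ is small,
$$w^\epsilon(x,i)=O(\epsilon)+\int_{\mathcal B}\mathbb E_i\big[e^{-q\rho}\|B\Phi_\rho x\|^{-s}\big]\,\nu_\epsilon(dB).\tag{2.3}$$
Here $\nu_\epsilon$ is the image of $\epsilon e^{-qt}\|\Phi_t\|^{-s}\,dt\,d\mathbb P_o$ under $\Phi_t/\|\Phi_t\|$. Its mass is at most $C$.

For $0<y,y'\le e^{\kappa\rho}$ and $|s|\le\beta$, the inequality $\log(1+t)\le t^\beta/\beta$ yields
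$$|y^{-s}-y'^{-s}|\le\beta^{-1}|s|\,|y-y'|^\beta e^{2\beta\kappa\rho}\min(y,y')^{-2\beta}.$$
Apply this to $y=\|B\Phi_\rho x\|$ and $y'=\|B\Phi_\rho x'\|$, for which $|y-y'|\le e^{\kappa\rho}\|x-x'\|$. For small $\beta$, Cauchy–Schwarz and Lemma 2.1 show that the integral in (2.3) is $\beta$-Hölder in $x$ with constant $C|s|$.

Let $w_s$ be a limit point of $w^\epsilon$ as $\epsilon\to0$. It satisfies the stated bounds. It is an eigenfunction because
$$e^{-qt}P^0_tw^\epsilon=w^\epsilon-\epsilon\int_0^te^{-qr}m_r\,dr.$$

Finally, divide (2.1) by $|s|$, let $s\to0$ and then $t\to\infty$, and use (2.2). This gives $g(s)/s\to-\lambda$. The assertions about $v$ follow from the Arzelà–Ascoli theorem. ∎

In particular $\mathbb E_i\log\|\Phi_tx\|=\lambda t+O(1)$ on $\mathbb S$. Hence H1 implies $\Lambda^-=\Lambda^+=\lambda$.

### 2.2 The variance

**Proposition 2.3.** *There is $\sigma\ge0$ such that*
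$$g(s)=-\lambda s+\tfrac12\sigma^2s^2+O(|s|^{7/3}).\tag{2.4}$$
*Both $\lambda$ and $\sigma$ depend continuously on the system, and H2 implies $\sigma>0$.*

**Proof.** For $x\in\mathbb S$ consider the martingale
$$\mathcal N_t=v(Y_t,J_t)-v(x,i)+\lambda t=\lambda t-\log\|\Phi_tx\|+O(1),$$
and put $\Sigma_t(x,i)=\mathbb E\mathcal N_t^2$. By (2.2), the oscillation of $\sqrt{\Sigma_t}$ on $\mathbb S\times E$ is at most $C$. By orthogonality of increments, $\sup\Sigma_t$ is subadditive and $\inf\Sigma_t$ is superadditive. So there is $\sigma$ with $\inf\Sigma_t\le\sigma^2t\le\sup\Sigma_t$, and
$$\sqrt{\Sigma_t}=\sigma\sqrt t+O(1).$$
Thus $\lambda$ and $\sigma$ are locally uniform limits of $t^{-1}\mathbb E\log\|\Phi_tx\|$ and $(t^{-1}\operatorname{Var}\log\|\Phi_tx\|)^{1/2}$. This proves their continuity.

For $1\le t\le s^{-2}$, Azuma's inequality and a Taylor expansion give
$$\log\mathbb Ee^{s\mathcal N_t}=\tfrac12s^2\Sigma_t+O(|s|^3t^{3/2}).$$
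By (2.1) the left side is $t(g(s)+\lambda s)+O(|s|)$. Taking $t=|s|^{-4/3}$ proves (2.4).

Suppose $\sigma=0$, and take an invariant probability of $(Y/\|Y\|,J)$ on $\mathbb S\times E$. The integral of $\Sigma_t$ against it is additive in $t$ and bounded, hence zero. Starting from a point $(x,i)$ of its support, we therefore have $\mathcal N_t=0$ almost surely. Every product $G$ lies in the support of $\Phi_{|G|}$, so $\log\|Gx\|=\lambda|G|+O(1)$ for all products.

By Lemma 2.1, for each $k$ there is a product $G'$ of duration at most $C$ with $\|G^kG'x\|\ge c\|G^k\|$. Hence $\log\|G^k\|=k\lambda|G|+O(1)$, and H2 fails. ∎

Call a system *critical* if it satisfies H1, H2 and $\lambda=0$. For a nearby system with $\lambda\ne0$, convexity and (2.4) show that $g$ has a unique nonzero root $\gamma$, and that
$$\gamma=\frac{2\lambda}{\sigma^2}\big(1+O(|\lambda|^{1/3})\big).\tag{2.5}$$
We put $\gamma=0$ when $\lambda=0$.

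## 3 The nonlinear system: main results

### 3.1 At the threshold

The first result does not require H1. Choose a basis in which the $A^i$ are block upper triangular and each family of diagonal blocks satisfies H1(a). This is always possible, and each family has its own top exponent.

**Theorem 3.1.** *Assume that one family of diagonal blocks has exponent zero and satisfies H2, and that all the others have negative exponents. Then there is $r>0$ such that no invariant probability charges $\{0<\|x\|\le r\}\times E$.*

*If H3 also holds, then $\delta_0\otimes\pi$ is the only invariant probability, and $t^{-1}\int_0^t\|X_s\|\,ds\to0$ almost surely from every initial condition.*

Under H1 the critical behaviour can be described precisely.

**Theorem 3.2.** *Assume that the system is critical.*

**(i)** *There is $r>0$ such that $\tau_r=\inf\{t:\|X_t\|\ge r\}$ satisfies, for $x\in M$ with $0<\|x\|<r$,*
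$$\lim_{t\to\infty}\sqrt t\;\mathbb P_{x,i}(\tau_r>t)=\sqrt{\frac2\pi}\,\frac{h(x,i)}\sigma,\qquad h(x,i)=\log\frac1{\|x\|}+O(1).$$
*In particular $\limsup_t\|X_t\|\ge r$ almost surely whenever $X_0\ne0$.*

**(ii)** *If H3 holds and $X_0\ne0$, then, with $\mathsf B$ a standard Brownian motion,*
$$\big(-n^{-1}\log\|X_{n^2t}\|\big)_{t\ge0}\ \Longrightarrow\ \big(\sigma|\mathsf B_t|\big)_{t\ge0}\qquad(n\to\infty).$$
*In particular $X_t\to0$ in probability.*

In (i), $\pi$ is of course the numerical constant. That statement is the integrated form of the $-3/2$ law for quiescent phases predicted in [20]. Its analogue for linear, proximal products of independent matrices is in [17].

Combining Theorem 3.2 with the results of [10] recalled in the introduction gives the complete criterion.

**Corollary 3.3.** *Assume H1–H3 and $X_0\ne0$. An invariant probability on $M^*\times E$ exists if and only if $\lambda>0$. Moreover, $X_t\to0$ almost surely if and only if $\lambda<0$.*

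### 3.2 Above the threshold

**Theorem 3.4.** *Fix a critical system satisfying H3. For every sufficiently close system with $\lambda>0$, and every one of its invariant probabilities $\Pi$ on $M^*\times E$:*

**(i)** $\displaystyle\sup_{0<r\le1}\big|r^{-\gamma}\,\Pi(\|x\|\le r)-1\big|\le C\sqrt\lambda$;

**(ii)** $\displaystyle c\lambda\le\int\|x\|\,d\Pi\le C\lambda$.

Thus the transition is continuous, and the mean amplitude is of order $\lambda$. Under $\Pi$, the variable $\|x\|^{2\lambda/\sigma^2}$ becomes uniform on $[0,1]$ as the system approaches the critical one. Uniqueness of $\Pi$ is not assumed.

### 3.3 Persistence with a zero exponent

Both examples below use the following observation. Let $D\subset M^*$ be nonempty, relatively closed and positively invariant. Suppose that $f$ is smooth and bounded below on $D\times E$, and that $\mathcal Lf\le-c$ there near the origin. By Dynkin's formula, the process spends a positive mean fraction of time outside some ball around the origin. A limit of its time-averaged laws is then invariant and charges $M^*\times E$. Its normalized restriction is an invariant probability on $M^*\times E$.

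**Example 3.5 (two critical blocks).** Let $M=[0,1]^2$, $E=\{1,2,3\}$, $a_{ij}=1/3$ for $i\ne j$, and
$$\dot x=c_ix+y^2-3x^2,\qquad\dot y=d_iy+x^2-3y^2,$$
with $(c_i,d_i)=(2,-1),(-1,2),(-1,-1)$. Both $c$ and $d$ have mean zero, so $\Lambda^-=\Lambda^+=\lambda=0$. Each block satisfies H2, and the third field gives H3. Nevertheless, *there is an invariant probability on $M^*\times E$.*

To see this, note that where $y^2/x=11$ the derivative of $\log(y^2/x)$ is at most $10-11<0$. By symmetry, the set
$$D=\{(x,y)\in M^*:\ y^2\le11x,\ x^2\le11y\}$$
is positively invariant. Put $u_1=-\log x-c_i$, $u_2=-\log y-d_i$ and $f=u_1u_2+c_id_i$. The mean of $c_id_i$ is $-1$, and a direct computation gives
$$\mathcal Lf=u_2\Big(3x-\frac{y^2}x\Big)+u_1\Big(3y-\frac{x^2}y\Big)-2.$$
As $(x,y)\to0$ in $D$, both $u_1$ and $u_2$ tend to $+\infty$, while $xu_2$ and $yu_1$ tend to $0$. So $\mathcal Lf\le-1$ near the origin, and the observation applies.

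If the terms $+y^2$ and $+x^2$ are deleted, then $\frac d{dt}\log x=c_i-3x$, and similarly for $y$. This excludes any nontrivial stationary law. With two critical blocks, the linearization therefore does not decide persistence.

**Example 3.6 (no fluctuations).** On $[0,1]$, switch at rate one between $F^1=2x^2(1-x)$ and $F^2=-x^2$. Then H1 and H3 hold and $\lambda=0$, but H2 fails. The function $f=1/x+\frac32\mathbf 1_{i=2}$ satisfies $\mathcal Lf\le2x-\frac12$, so again there is a nontrivial stationary law.

## 4 Epidemic models in a fluctuating environment

### 4.1 Infinite populations

Take $M=[0,1]^d$, where $x_k$ is the infected fraction of group $k$, and
$$F^i_k(x)=(1-x_k)f^i_k(x)-x_kD^i_k(x).\tag{4.1}$$
The forces of infection $f^i_k$ and the cure rates $D^i_k$ are $C^2$, with $f^i_k\ge0$ and $D^i_k>0$ on $M$ and $f^i_k(0)=0$. The $A^i$ are then Metzler. No monotonicity or concavity is required, so superlinear incidence is allowed.

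The Lajmanovich–Yorke model has linear $f^i_k$ and constant $D^i_k$. It satisfies $F^i(x)\le A^ix$, as do all epidemic vector fields in the sense of [10].

**Proposition 4.1.** *A critical system satisfying H1(b) and $F^i(x)\le A^ix$ on $M$ satisfies H3.*

**Proof.** For each switching signal, comparison gives $0\le X_t\le\Phi_tx$. By (2.4), $g(s)>0$ for small $s>0$, so $\mathbb E\|\Phi_tx\|^{-s}\to\infty$. Some signals therefore make $\Phi_tx$ arbitrarily small. ∎

For instance, in [10, Example 4.7] both matrices have spectral abscissa $-1/2$, while their average has abscissa $33/32$. Hence H2 holds. The exponent is negative for slow switching and positive for fast switching, so by continuity it vanishes at some rate. Theorems 3.2 and 3.4 apply at and near every such rate.

### 4.2 Finite populations

Now let each group contain $K$ individuals. In environment $i$, the state $x\in\{0,1/K,\dots,1\}^d$ makes the jumps
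$$x\to x+e_k/K\ \text{ at rate }K(1-x_k)f^i_k(x),\qquad x\to x-e_k/K\ \text{ at rate }Kx_kD^i_k(x).$$
The environment jumps at the rates $a_{ij}(x)$. Let $\tau^K$ be the time at which $x$ reaches $0$.

**Theorem 4.2.** *Let $f^i_k$, $D^i_k$ and $a_{ij}$ depend on $K$. Assume that they converge, in the $C^2$, $C^2$ and Lipschitz norms, to the coefficients of a critical system of the form (4.1) which satisfies H1(b) and H3 and has variance $\sigma_*^2$. Let $\lambda_K,\gamma_K$ be the corresponding exponents, and let the initial states stay away from $0$.*

**(i)** *As $K\to\infty$,*
$$\mathbb E\tau^K\sim\frac2{\sigma_*^2}\cdot\frac{K^{\gamma_K}-1-\gamma_K\log K}{\gamma_K^2},$$
*where the right side means $(\log K)^2/\sigma_*^2$ if $\gamma_K=0$.*

**(ii)** *If $\lambda_K\log K\to\mu\in\mathbb R$, then $\tau^K/(\log K)^2$ converges in law to the hitting time of $1$ by a Brownian motion with drift $-\mu$ and variance $\sigma_*^2$, started and reflected at $0$.*

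Lande [22] obtained the expression in (i) for a one-dimensional diffusion with a ceiling. For supercritical multitype models of the present kind, Prodhomme and Strickler [25] identified the limit of $\log\mathbb E\tau^K/\log K$.

Part (i) imposes no relation between $\lambda_K$ and $K$. It therefore also gives $cK^\gamma\le\mathbb E\tau^K\le CK^\gamma$ for each fixed supercritical system close to the critical one, with constants depending on that system.

## 5 Proofs of Theorems 3.1, 3.2 and 3.4

Put $U=-\log\|x\|\ge0$ and $U_t=U(Z_t)$, and define
$$T_a=\inf\{t:U_t\ge a\},\qquad S_a=\inf\{t:U_t\le a\}.$$
For the switched flow, $U_t$ is $\kappa$-Lipschitz in $t$.

We use the standard facts [9] that $Z$ is Feller, that limit points of its empirical measures are almost surely invariant, and that under H3 each neighbourhood of the origin is reached with positive probability.

We also use Khasminskii's cycle representation [21], in the following form. Let $\Pi$ be invariant on $M^*\times E$ and let $b<\ell$. Suppose that under $\mathbb P_\Pi$ the process $U$ almost surely visits both $[0,b]$ and $[\ell,\infty)$ at arbitrarily large times. Then there is a finite measure $\hat\Pi$ on $\{U=\ell\}$ such that, for $f\ge0$,
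$$\Pi(f)=\int\mathbb E_z\Big[\int_0^\zeta f(Z_t)\,dt\Big]\hat\Pi(dz),\qquad\zeta=\inf\{t>S_b:U_t\ge\ell\}.\tag{5.1}$$
Indeed, for the two-sided stationary process, the completion times of the upcrossings of $[b,\ell]$ form a stationary point process with gaps bounded below. Formula (5.1) is its Palm inversion formula [2, Chapter 1], combined with the strong Markov property.

### 5.1 Proof of Theorem 3.1

Let $\Phi^k_{t',t}$ be the flow of the $k$th diagonal block from time $t'$ to time $t$, and let $\Phi_{t',t}$ be the full flow. Let $\Gamma_t$ be the logarithm of the norm of a fixed unit vector evolved by the critical block.

*Step 1: a bound on the linear flow.* For some $\eta>0$ and every block,
$$\mathbb E\Big(\|\Phi^k_{t',t}\|\,e^{-(\Gamma_t-\Gamma_{t'})}\Big)^\eta\le C\qquad(0\le t'\le t).$$
For the critical block this follows from (2.2), applied to the current direction and to the vectors of a basis. For a block with exponent $\lambda_k<0$, Cauchy–Schwarz, (2.1) and (2.4) bound the left side by $C\exp\big((t-t')(\eta\lambda_k+O(\eta^2))\big)$.

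Apply Markov's inequality and take a union bound over pairs of integer times. With probability tending to one as $u\to\infty$, all blocks satisfy $\|\Phi^k_{t',t}\|\le u^Ce^{\Gamma_t-\Gamma_{t'}}$ for $t'\le t\le u^3$. The Duhamel expansion in the off-diagonal blocks stops after at most $d$ terms. On the same event we therefore have, with a larger $C$,
$$\|\Phi_{t',t}\|\le u^Ce^{\Gamma_t-\Gamma_{t'}}\qquad(0\le t'\le t\le u^3).\tag{5.2}$$

*Step 2: one stage.* Let $\tau$ be the exit time of $\Gamma$ from $(-4u,u/2)$. Optional stopping for the eigenfunction $w_{1/u}$ of the critical block gives $g(1/u)\,\mathbb E\tau\le C$, so $\mathbb E\tau\le Cu^2$.

The process $\Gamma$ is within $O(1)$ of a martingale whose variance is $O(1+t)$. Hence it exits at $-4u$ with probability $1/9+O(1/u)$. By Doob's inequality, $\mathbb P(\tau\le cu^2)\le1/100$ for a small $c$ and all large $u$.

Start $Z$ with $U_0\ge u$. Couple $I$ and $J$ so that they start together and separate at rate at most $C\|X_t\|$. They separate before $S_{u/3}\wedge u^3$ with probability at most $Cu^3e^{-u/3}$. Before separation and before time $u^3$, Duhamel's formula and (5.2) show that $y_t=\|X_t\|e^{u-\Gamma_t}$ satisfies
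$$y_t\le u^C\Big(1+C\int_0^te^{\Gamma_{t'}-u}\,y_{t'}^2\,dt'\Big).$$
Up to time $\tau$ we have $e^{\Gamma-u}\le e^{-u/2}$. For large $u$, a continuity argument gives $y_t\le2u^C$, that is, $U_t\ge u-\Gamma_t-C\log u$.

Consequently there is $u_0$ with the following property. If $U_0\ge u\ge u_0$, then with probability at least $1/10$ we have $\tau\ge cu^2$, $U>u/3$ on $[0,\tau]$, and $U_\tau\ge4u$.

*Step 3: iteration.* Repeat the stage with $4u,4^2u,\dots$ in place of $u$. Every level is reached with positive probability, and
$$\mathbb P_z\big(S_{u/3}\ge c\,16^ku^2\big)\ge10^{-k-1}\qquad(k\ge0).$$
Thus $\mathbb E_zS_{u/3}=\infty$ whenever $U(z)\ge u\ge u_0$.

Suppose that an invariant probability charges $\{u_0\le U<\infty\}$. Then so does an ergodic one, $\Pi$, which is carried by $M^*\times E$. By the above, $\Pi$ charges $\{U\ge u\}$ for every $u$. For large $u$ it also charges $\{U\le u/3\}$. Formula (5.1) with $b=u/3$, $\ell=u$ and $f=1$ gives $1=\infty$. This proves the first assertion.

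Under H3, an invariant probability on $M^*\times E$ would charge every punctured ball. So $\delta_0\otimes\pi$ is the only invariant probability, and the empirical measures converge to it almost surely. ∎

### 5.2 Approximate eigenfunctions

Fix a critical system, with variance $\sigma_*^2$, and consider systems close to it. In this subsection and the next, $Z$ is one of two processes.

* The switched flow on $M^*\times E$. In this case we set $K=L=\infty$.
* The finite population of Section 4.2, with $K$ large. In this case we set $L=1-\log\|e_1/K\|=\log K+O(1)$, and we put $U=L$, $w_s=e^{sL}$ and $v=L$ at the extinct states.

In both cases the jumps of $U$ are at most $1$. Constants do not depend on $K$. We denote the semigroup of $Z$ by $P_t$, and write $\mathcal Lf=\varphi$ when $f(Z_t)-\int_0^t\varphi(Z_r)\,dr$ is a martingale.

Choose $\theta\in(0,\beta/8]$ such that
$$g(s)\ge-\lambda s+\tfrac14\sigma^2s^2\qquad(|s|\le\theta).$$
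Shrink the neighbourhood so that $|\gamma|\le\theta$ and $g(\pm\theta)\ge c$. Put
$$\varepsilon=e^{-2\theta U}+e^{-2\theta(L-U)},$$
where the second term is zero if $L=\infty$.

**Lemma 5.1.** *For $|s|\le\theta$, the functions $W_s=\int_0^1e^{-tg(s)}P_tw_s\,dt$ and $V=\int_0^1P_tv\,dt$ satisfy*
$$W_s=e^{s(U+O(1))},\qquad\mathcal LW_s=g(s)W_s+O(|s|e^{sU}\varepsilon),$$
$$V=U+O(1),\qquad\mathcal LV=-\lambda+R,\qquad R=O(\varepsilon).$$

**Proof.** We first show that
$$\mathbb E\sup_{t\le1}e^{|U_t-U_0|}\le C,\qquad\mathbb E\sup_{t\le1}\|X_t\|^2\le C\|x\|^2.\tag{5.3}$$
This is clear if $K=\infty$. Otherwise let $m_t$ be the number of infectives, so that $e^{L-U_t}$ is comparable to $1+m_t$. The process $m_t$ is dominated by a Yule process of bounded rate. Since the cure rates are bounded, $\inf_{t\le1}m_t$ dominates a binomial variable $\mathrm{Bin}(m_0,c)$. The inequality $\mathbb E(1+\mathrm{Bin}(m_0,c))^{-1}\le1/(c(1+m_0))$ completes the proof of (5.3).

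The estimates of $W_s$ and $V$ follow from (5.3) and Jensen's inequality. Moreover,
$$\mathcal LW_s-g(s)W_s=e^{-g(s)}P_1w_s-w_s,\qquad\mathcal LV=P_1v-v.\tag{5.4}$$
At extinct states $\varepsilon\ge1$ and the claims are immediate. Elsewhere we must compare $P_1$ with $P^0_1$.

Couple $I$ and $J$ as in Section 5.1. By (5.3), they agree on $[0,1]$ outside an event of probability $O(\|x\|)$. The drift of $X$ is $A^{I}X+O(\|X\|^2)$. The supremum over $[0,1]$ of its martingale part has second moment $O(\|x\|/K)$. Put $\eta=\|x\|+(K\|x\|)^{-1/2}$. By the inequalities of Gronwall and Markov, outside an event of probability $O(\sqrt\eta)$,
$$I_1=J_1\qquad\text{and}\qquad\|X_1-Y_1\|\le\sqrt\eta\,\|x\|.$$

Suppose $\eta$ is small. On this good event, Proposition 2.2 gives
$$|w_s(Z_1)-w_s(Y_1,J_1)|\le C|s|e^{sU_0}\eta^{\beta/2}.$$
By (5.3), both terms differ from $e^{sU_0}$ by $O(|s|e^{sU_0})$ in $L^2$. The bad event therefore contributes $O(|s|e^{sU_0}\eta^{1/4})$ to the expectation. Since $\eta^{1/4}\le\eta^{\beta/2}\le C\varepsilon$, the bound for $\mathcal LW_s$ follows.

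If $\eta$ is not small, then $\varepsilon\ge c$ and the $L^2$ bound suffices. The same argument applies to $v$. ∎

### 5.3 Passage times

Fix $b$ so large that $\mathcal LW_{\pm\theta}\ge cW_{\pm\theta}$ on $\{b\le U\le L-b\}$. Define
$$\psi(u)=\frac{e^{\gamma u}-1}\gamma,\qquad Q=\frac{W_\gamma-1}\gamma,$$
with $\psi(u)=u$ and $Q=V$ if $\gamma=0$. Then $Q=\psi(U)+O(e^{\gamma U})$ and $\mathcal LQ=O(e^{\gamma U}\varepsilon)$. We shall use the elementary bound
$$\max(1,e^{\gamma u})\le(|\gamma|+1/u)\,\psi(u).\tag{5.5}$$

**Lemma 5.2.** *Let $b<u=U(z)<a\le L-b$ with $a$ finite. Put $\tau=S_b\wedge T_a$ and $p=\mathbb P_z(T_a<S_b)$. For $|s|\le\theta$,*
$$\mathbb E_z\int_0^\tau e^{-\theta U_t}dt\le C,\qquad\mathbb E_z\int_0^\tau e^{sU_t}\varepsilon(Z_t)\,dt\le C(1+pe^{sa}).\tag{5.6}$$
*Moreover,*
$$\mathbb E_zV(Z_\tau)-V(z)=-\lambda\mathbb E_z\tau+O(1),\qquad\mathbb E_zQ(Z_\tau)-Q(z)=O(1+pe^{\gamma a}).\tag{5.7}$$
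*There is a constant $b_1>b$ such that*
$$\frac{\psi(u)}{2\psi(a)}\le p\le\frac{2\psi(u)}{\psi(a)}\qquad\text{if }u\ge b_1.\tag{5.8}$$

**Proof.** Optional stopping for the bounded function $W_{-\theta}$ gives the first bound, and hence $\mathbb E_z\tau<\infty$. For $W_\theta$ it gives
$$\mathbb E_z\int_0^\tau e^{\theta U_t}dt\le C(1+pe^{\theta a}).$$
On $\{U\le a\}$ we have $e^{sU}\varepsilon\le e^{-\theta U}+e^{(s-\theta)a}e^{\theta U}$. This proves (5.6), and (5.7) follows by optional stopping.

The second identity in (5.7) reads
$$p\big(\psi(a)+O(e^{\gamma a})\big)=\psi(u)+O(1+e^{\gamma u}).\tag{5.9}$$
By (5.5), this gives (5.8) once $b_1$ is large and the neighbourhood is small. ∎

**Lemma 5.3.** *Assume H3 for the critical system, and fix $\Delta>0$. If $\ell$ is large, $\ell\le L-b$ and $|\gamma|\ell\le\Delta$, then for all $z$*
$$\mathbb E_zT_\ell\le C\ell^2,\qquad\mathbb E_z\int_0^{T_\ell}e^{-\theta U_t}dt\le C\ell,$$
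*where $C$ may depend on $\Delta$.*

**Proof.** For the critical system, each starting point has a time $t$ at which $\|X_t\|<e^{-b_1}$ with positive probability. This property is open with respect to the starting point, the system and $1/K$, as one sees by coupling the environments and applying Gronwall's inequality. By compactness, $\mathbb P_z(T_{b_1}\le C)\ge c$ for all $z$, all nearby systems and all large $K$. Hence $\mathbb E_zT_{b_1}\le C$.

Take $s=\Delta'/\ell$, with $\Delta'$ so large that $g(s)\ge cs^2$. Apply Lemma 5.2 with $a=\ell$, and optional stopping to $W_s$. This gives
$$cs^2\,\mathbb E_z\tau\le\mathbb E_zW_s(Z_\tau)-W_s(z)+Cs\le C(p+s),$$
so $\mathbb E_z\tau\le C(p\ell^2+\ell)$.

After the first exit from $(b,\ell)$, divide the path before $T_\ell$ into attempts. An attempt goes from $\{U\le b\}$ to $\{U\ge b_1\}$ and then runs until it leaves $(b,\ell)$. By (5.8), it reaches $\ell$ with conditional probability between $c/\ell$ and $C/\ell$. The mean number of attempts is therefore $O(\ell)$. In conditional mean, each lasts $O(\ell)$ and contributes $O(1)$ to $\int e^{-\theta U_t}dt$. ∎

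**Proposition 5.4.** *Assume H3 for the critical system, and let a sequence of systems converge to it. Suppose that along this sequence $n\to\infty$, $n\lambda\to\mu\in\mathbb R$ and $U_0/n\to y_0<\infty$. Let $\mathsf R$ be Brownian motion with drift $-\mu$ and variance $\sigma_*^2$, started at $y_0$ and reflected at $0$.*

**(i)** *If $L=\infty$, then $(U_{n^2t}/n)_{t\ge0}\Rightarrow\mathsf R$.*

**(ii)** *If $n=L-b$ and $U_0<n$, then $T_n/n^2$ converges in law to the hitting time of $1$ by $\mathsf R$, and the expectations converge.*

**Proof.** Fix $q>0$, and let $s_-<0<s_+$ be the roots of $-\mu s+\sigma_*^2s^2/2=q$. By (2.4), $n^2g(s_\pm/n)\to q$.

Let $\tau$ be the exit time of $U/n$ from a fixed interval $(y_1,y_2)$, where $y_1>0$, and $y_2\le1$ in case (ii). Apply optional stopping to $e^{-tg(s)}W_s(Z_t)$ with $s=s_\pm/n$. By (5.6), uniformly over starting points in the interval,
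$$\mathbb E_z\big[e^{-q\tau/n^2}e^{s_\pm U_\tau/n}\big]=e^{s_\pm U(z)/n}+o(1).$$
These are two independent linear equations for the two quantities $\mathbb E_z[e^{-q\tau/n^2};\text{ exit at }y_j]$. The corresponding quantities for $\mathsf R$ solve the limiting equations. So the joint law of the exit time and exit side converges to that of $\mathsf R$.

Fix a level $\bar y$, equal to an integer larger than $y_0$ in (i) and to $1$ in (ii). Fix a small mesh $\delta$ with $1/\delta\in\mathbb N$. Until it reaches $\bar y$, cut the rescaled path into steps as follows.

* A step from index $k\ge2$ ends on leaving $((k-1)\delta,(k+1)\delta)$. The next index is $k\pm1$, according to the exit side.
* A step from index $1$ ends on reaching $2\delta$. The next index is $2$.

The first index is the element of $\{1,\dots,\bar y/\delta-1\}$ nearest to $y_0/\delta$. During a step from $k$, the path stays within $\delta+O(1/n)$ of $k\delta$. Cut $\mathsf R$ in the same way.

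By the strong Markov property, the sequence of indices, together with the durations of the steps from indices $k\ge2$, converges in law to that of $\mathsf R$. The limiting indices form a nearest-neighbour walk with bias $O(\delta)$. In mean, this walk visits $1$ only $O(1/\delta)$ times before reaching $\bar y/\delta$. Each step from $1$ has conditional mean duration $O(\delta^2)$, by Lemma 5.3 for $U$ and by scaling for $\mathsf R$. Their total duration thus tends to zero in probability when $n\to\infty$ and then $\delta\to0$.

The two stopped paths can therefore be coupled so that, with probability tending to one, they have the same indices and their corresponding step times are uniformly close. This proves the convergence in law in (ii). Letting $\bar y\to\infty$ proves (i).

In (ii), Lemma 5.3 gives $\sup_z\mathbb E_zT_n\le Cn^2$. The Markov property then bounds $\mathbb E_zT_n^2$ by $Cn^4$, so the expectations converge. ∎

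### 5.4 Proof of Theorem 3.2

Part (ii) is Proposition 5.4(i) for a constant sequence of systems.

For (i), take $r=e^{-b}$, so that $\tau_r=S_b$. Letting $a\to\infty$ in (5.9) and (5.6) shows that $S_b<\infty$ almost surely and that
$$\mathbb E_z\int_0^{S_b}e^{-\theta U_t}dt\le C.\tag{5.10}$$
By the Markov property, $\limsup\|X_t\|\ge r$ almost surely. Optional stopping for $V$ at $S_b\wedge T_a$ gives
$$h(z):=\lim_{a\to\infty}a\,\mathbb P_z(T_a<S_b)=V(z)-\mathbb E_zV(Z_{S_b})+\mathbb E_z\int_0^{S_b}R(Z_t)\,dt.\tag{5.11}$$
Hence $h=U+O(1)$. The first expression shows that $h$ does not depend on which limit $v$ in Proposition 2.2 is used.

For small $s<0$ put $q=g(s)>0$, $V_s=(W_s-1)/s$ and $R_s=(\mathcal LW_s-qW_s)/s$. Optional stopping for the bounded process $e^{-qt}W_s(Z_t)$ yields
$$\frac{1-\mathbb E_ze^{-qS_b}}{|s|}=V_s(z)-\mathbb E_z\big[e^{-qS_b}V_s(Z_{S_b})\big]+\mathbb E_z\int_0^{S_b}e^{-qt}R_s(Z_t)\,dt.$$

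Take a sequence $s\to0$ along which $(w_s-1)/s\to v$. By (5.4), $V_s\to V$ and $R_s\to R$ pointwise. Also $|V_s|\le C$ on $\{U=b\}$ and $|R_s|\le Ce^{-\theta U}$. By (5.10), (5.11) and dominated convergence, the right side tends to $h(z)$. This limit is the same for all such sequences.

Since $q\sim\sigma^2s^2/2$, we conclude that
$$\sqrt q\int_0^\infty e^{-qt}\,\mathbb P_z(S_b>t)\,dt\longrightarrow\frac{\sqrt2\,h(z)}\sigma\qquad(q\downarrow0).$$
Karamata's Tauberian theorem for monotone functions [14, XIII.5] gives (i) when $h(z)>0$. When $h(z)=0$, take $q=1/t$ and use monotonicity. ∎

### 5.5 Proof of Theorem 3.4

Here $L=\infty$, and $\gamma>0$ is comparable to $\lambda$. By (5.9), $\mathbb P_z(T_{a'}<S_b)$ decays exponentially in $a'$. Apply optional stopping to $V$ at $S_a\wedge T_{a'}$ and let $a'\to\infty$. This gives
$$\lambda\,\mathbb E_zS_a=U(z)-a+O(1)\qquad(b\le a\le U(z)).\tag{5.12}$$
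The bound (5.10) still holds.

Use (5.1) with $\ell=\gamma^{-1/2}$, and note that $\psi(\ell)=\ell+O(1)$. For $U(z)=\ell$, Lemma 5.3 and (5.12) give
$$\mathbb E_z\zeta=\frac{\ell+O(1)}\lambda+O(\ell^2)=\frac\ell\lambda\big(1+O(\sqrt\lambda)\big).\tag{5.13}$$

**(i)** Fix $a\ge\ell$. Call a *descent* each of the successive time intervals running from a visit to $a+\ell$ until the next visit to $a$. Let $N$ be the number of descents before $S_b$. Each lasts at least $\ell/\kappa$, so $\mathbb E_zN<\infty$.

We compute $\mathbb E_zN$ by adding up the increments of $Q$.

* The total increment over $[0,S_b]$ is $-(\ell+O(1))$.
* Each descent contributes $-e^{\gamma a}(\ell+O(1))$, because $\psi(a+\ell)-\psi(a)=e^{\gamma a}\psi(\ell)$.
* On each of the $N+1$ remaining intervals $U\le a+\ell$, so optional stopping applies. By (5.10), the sum of these increments has mean $O(1)$.

It follows that $\mathbb E_zN=e^{-\gamma a}(1+O(\sqrt\lambda))$. By (5.12), the total duration of the descents has mean
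$$\frac\ell\lambda\,e^{-\gamma a}\big(1+O(\sqrt\lambda)\big).$$
This duration lies between the times spent in $\{U\ge a+\ell\}$ and in $\{U\ge a\}$ during $[0,\zeta]$. Hence (5.1) and (5.13) give
$$\Pi(U\ge a+\ell)\le e^{-\gamma a}(1+C\sqrt\lambda),\qquad\Pi(U\ge a)\ge e^{-\gamma a}(1-C\sqrt\lambda).$$
As $\gamma\ell=O(\sqrt\lambda)$, this proves $\Pi(U\ge a)=e^{-\gamma a}(1+O(\sqrt\lambda))$ for $a\ge2\ell$. For $0\le a\le2\ell$ the same estimate follows by monotonicity.

**(ii)** By Lemma 5.3 and (5.10), one cycle contributes $O(\ell)$ to $\int e^{-\theta U_t}dt$ in mean. Therefore
$$\Pi(\|x\|)\le\Pi(\|x\|^\theta)\le C\lambda.$$
Optional stopping for $V$ on $[S_b,\zeta]$ gives $\mathbb E_z\int_{S_b}^\zeta R(Z_t)\,dt\ge\ell-C$. Since $|R|\le C\|x\|^{2\theta}$, we obtain $\Pi(\|x\|^{2\theta})\ge c\lambda$. Hölder's inequality between the exponents $\theta<2\theta<1$ now gives $\Pi(\|x\|)\ge c\lambda$. ∎

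## 6 Proof of Theorem 4.2

We omit the index $K$. Put $a=L-b$ and
$$\Theta(u)=\frac2{\sigma_*^2}\int_0^u\psi=\frac2{\sigma_*^2}\cdot\frac{e^{\gamma u}-1-\gamma u}{\gamma^2}.$$
By (5.5), $\psi'/\psi\le|\gamma|+2/a$ on $[a/2,a]$. Since $\gamma\to0$ and $a\to\infty$, it follows that
$$\Theta(a)\to\infty,\qquad\Theta'(a)/\Theta(a)\le C(|\gamma|+1/a)\to0.\tag{6.1}$$
The same holds at all levels $\log K+O(1)$, so $\Theta(a)\sim\Theta(\log K)$.

We claim that, uniformly over states $z$ with $u=U(z)<a$,
$$\mathbb E_zT_a=\Theta(a)-\Theta(u)+o(\Theta(a)).\tag{6.2}$$
Passing to subsequences, we may assume that $u/a$ converges and that one of the following two cases holds.

*Case 1: $\gamma a$ has a finite limit.* By (2.5), $\lambda a$ tends to some $\mu$, and $\Theta(ay)/a^2$ tends to the solution of
$$\tfrac12\sigma_*^2\varphi''-\mu\varphi'=1,\qquad\varphi(0)=\varphi'(0)=0.$$
The mean time for $\mathsf R$ to go from $y$ to $1$ is $\varphi(1)-\varphi(y)$. So (6.2) follows from Proposition 5.4(ii).

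*Case 2: $|\gamma|a\to\infty$.* Put $\ell=|\gamma|^{-1/2}$, which is $o(a)$. Before $T_a$, the path alternates between *climbs* from $\{U\le b\}$ to $\{U\ge\ell\}$ and runs that end on leaving $(b,a)$. Let $N$ be the number of climbs. It has finite mean by (5.8).

Each climb increases both $V$ and $Q$ by $\ell+O(1)$. By Lemma 5.3, its conditional mean duration is $O(\ell^2)=O(1/|\lambda|)$. There are at most $N+1$ runs, and exactly one of them exits at $a$. Summing (5.7) over the runs gives
$$\psi(a)-\psi(u)=(\ell+O(1))\,\mathbb E_zN+O(1+e^{\gamma a}),$$
$$a-u=(\ell+O(1))\,\mathbb E_zN-\lambda\,\mathbb E_zT_a+O(1).$$

By (5.5), $1+e^{\gamma a}=O(\psi(a)/\ell^2)$. The first identity thus gives $\mathbb E_zN=O(\psi(a)/\ell)$. Subtracting the second from the first,
$$\lambda\,\mathbb E_zT_a=(\psi(a)-a)-(\psi(u)-u)+O(\psi(a)/\ell).$$
Since $|\gamma|a\to\infty$, we have $\psi(a)=O(|\psi(a)-a|)$. Also $\psi(u)-u=\frac12\sigma_*^2\gamma\,\Theta(u)$, and $\frac12\sigma_*^2\gamma\sim\lambda$. This proves (6.2).

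It remains to pass from $T_a$ to extinction. When $U\ge a$, the number of infectives is bounded. Extinction then occurs within one unit of time with probability at least $c$. After that unit of time, (5.3) gives $\mathbb E(a-U)^+\le C$. By (6.1), (6.2) and the convexity of $\Theta$, the mean time to return to $\{U\ge a\}$ is at most
$$C\,\Theta'(a)+o(\Theta(a))=o(\Theta(a)).$$
The mean number of such trials is at most $1/c$. Therefore
$$\mathbb E(\tau^K-T_a)=o(\Theta(a)).$$

The initial value of $U$ is bounded, so (6.2) gives $\mathbb E\tau^K\sim\Theta(\log K)$, which is (i). In the setting of (ii), $\Theta(a)=O(a^2)$. Hence $(\tau^K-T_a)/a^2\to0$ in probability, and Proposition 5.4(ii) completes the proof. ∎

## 7 Appendix

### 7.1 Proof of Lemma 2.1

Fix $o\in E$. Choose a closed path from $o$ that visits every state and uses only transitions of positive rate. Repeat it $d$ times, and write the result as $o=i_1\to\dots\to i_n\to o$. For $\mathbf t\in\mathbb R^n$ put
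$$G(\mathbf t)=e^{t_nA^{i_n}}\cdots e^{t_1A^{i_1}}.$$
Every word of length at most $d$ in the matrices $A^i$ is a partial derivative of $G$ at $0$, of order at most $d$.

Let $x\in\mathbb S$ and $B\in\mathcal B$. The images of $x$ under these words, including the empty word, span the smallest common invariant subspace containing $x$. In case (a) this subspace is $\mathbb R^d$. In case (b) it contains the strictly positive vector $\exp(\sum_iA^i)x$. In neither case is it annihilated by $B$.

Hence some coordinate $\varphi$ of $\mathbf t\mapsto BG(\mathbf t)x$ has a nonzero Taylor polynomial of degree at most $d$ at $0$. By compactness of $\mathcal B\times\mathbb S$, we can choose $\varphi$, an integer $k\le d$ and a unit vector $\mathbf e$ such that $|\partial^k_{\mathbf e}\varphi(0)|\ge2c$, with $c$ independent of $(B,x)$. For a small $\delta$, we then have $|\partial^k_{\mathbf e}\varphi|\ge c$ on $[0,\delta]^n$, also for all nearby systems.

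We use the one-dimensional sublevel estimate [13]: if $k\ge1$ and $|\varphi^{(k)}|\ge c$ on an interval, then $\{|\varphi|\le\epsilon\}$ has length at most $C_k(\epsilon/c)^{1/k}$. Apply it on lines parallel to $\mathbf e$, the case $k=0$ being trivial. For $\epsilon\le1$ this gives
$$\mathrm{Leb}\{\mathbf t\in[0,\delta]^n:\|BG(\mathbf t)x\|\le\epsilon\}\le C\epsilon^{1/d}.\tag{7.1}$$

Now perform successive trials. A trial starts at a visit of $J$ to $o$ and observes the next $n$ jumps. It succeeds if they follow the chosen path with all holding times at most $\delta$. After a failure, the next trial starts as soon as $J$ is at $o$.

The trials are independent and identically distributed, and each succeeds with probability at least $c$. Their durations, including the waits, have uniformly exponential tails. Let $\rho'$ and $\rho$ be the beginning and the end of the first successful trial. Then $\rho$ is a stopping time with an exponential moment, and $J_\rho=o$.

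The vector $\mathbf t$ of holding times in the successful trial is independent of the path before $\rho'$ and has a bounded density on $[0,\delta]^n$. Since $\Phi_\rho=G(\mathbf t)\Phi_{\rho'}$, estimate (7.1) gives, for small $\alpha<1/d$,
$$\mathbb E_i\|B\Phi_\rho x\|^{-\alpha}\le C\,\mathbb E_i\|\Phi_{\rho'}x\|^{-\alpha}\le C\,\mathbb E_ie^{\alpha\kappa\rho}\le C.\qquad∎$$
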